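\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\defn}[1]{\emph{#1}}
\let\le\leqslant
\let\ge\geqslant

\title{A short proof of the ply bound for covers of high genus graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Motivated by Negami's planar cover conjecture, Bria\'nski, Davies and Tan proved that if the Euler genus $g$ of a connected graph exceeds an absolute constant, then its finite covers in a fixed surface have ply bounded by a function of $g$ that tends to zero. We give a short proof. Like the original, it starts from Robertson and Seymour's list of unavoidable minors of graphs of large genus. The subsequent analysis of these minors, family by family, is replaced by two applications of Euler's formula whose sum is the required bound.
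\end{abstract}

\section{Introduction}

Graphs are finite and simple unless we call them multigraphs. A \defn{cover} of a graph $G$ is a graph $\widehat G$ with a surjection $\varphi\colon V(\widehat G)\to V(G)$ that restricts to a bijection from the neighbourhood of each vertex $v$ to that of $\varphi(v)$. The \defn{lift} of a subgraph of $G$ is its preimage. If $G$ is connected, then all fibres of $\varphi$ have the same size, called the \defn{ply}. A \defn{surface} is a connected compact 2-manifold, without boundary unless stated otherwise, and a \defn{$\Sigma$-cover} is a cover that embeds in the surface $\Sigma$. A surface $\Sigma$ of Euler genus $\gamma$ has Euler characteristic $\chi(\Sigma)=2-\gamma$.

Negami \cite{negami} conjectured in 1988 that the connected graphs with a finite planar cover are exactly the projective-planar ones. This is still open; see \cite{survey} for its history and \cite{KST} for recent work. Hlin\v{e}n\'y \cite{hlineny} suggested a version for every non-orientable surface, which Bria\'nski, Davies and Tan extended to all surfaces.

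\begin{conjecture}[Bria\'nski, Davies and Tan \cite{BDT}]\label{conj}
The connected graphs with a finite $\Sigma$-cover are exactly those that embed in some surface finitely covered by $\Sigma$.
\end{conjecture}

Their main result in support of Conjecture~\ref{conj} is the following bound on ply. It implies, in particular, that the connected graphs with a finite $\Sigma$-cover have bounded Euler genus.

\begin{theorem}[Bria\'nski, Davies and Tan \cite{BDT}]\label{thm:main}
There is a constant $c>0$ and, for each surface $\Sigma$, a (weakly) decreasing function $p_\Sigma\colon\mathbb N\to\mathbb N$ with $\lim_{g\to\infty}p_\Sigma(g)=0$, such that every finite $\Sigma$-cover of a connected graph of Euler genus $g\ge c$ has ply at most $p_\Sigma(g)$.
\end{theorem}

The proof in \cite{BDT}, which is the only one we know of, applies a theorem of Robertson and Seymour \cite{RS} to reach nine families of graphs, and introduces an extension of the minor relation to reduce these to four. One family is $K_{3,k}$, which is easy. The other three are treated in turn, using results of Negami \cite{negami2} and Archdeacon on graphs without planar covers, results of Malni\v{c} and Mohar \cite{MM} on homotopic cycles, and a surgery that changes the cover.

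In this paper we give a simpler proof. We keep the theorem of Robertson and Seymour, which says nothing about covers, so as in \cite{BDT} our constant $c$ is not explicit. None of the other tools just listed is needed. All the unavoidable minors other than $K_{3,k}$ reduce to a single configuration: a path with $k$ small graphs attached, each forming a non-planar graph with the path. Given a $p$-ply cover of this configuration in $\Sigma$, let $d$ be the number of components of the lifts of the small graphs that fill out a disc. Two short counts give
\[
\chi(\Sigma)\le p+d-\frac{pk}{2}
\qquad\text{and}\qquad
\chi(\Sigma)\le 2p-d.
\]
The first holds because the remaining components have non-positive Euler characteristic, and the second because every disc is a saddle of a suitable height function. Adding them eliminates $d$, and for $k\ge7$ leaves $p\le 4(\gamma-2)/(k-6)$, where $\gamma$ is the Euler genus of $\Sigma$. The corresponding bound in \cite{BDT} is $28\gamma/(k-24)$, for $k\ge25$.

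Several ingredients come from earlier work. From \cite{BDT} we take the plan of passing to unavoidable minors, the choice between a long path and many leaves in Lemma~\ref{lem:garland}, the count for $K_{3,k}$, and the division of a cover into lifts of a path and of what hangs from it. The last two cases of Lemma~\ref{lem:nonplanar} are the elementary observation behind the results of Negami and Archdeacon (see \cite{survey}). The saddle count is an instance of the discrete Poincar\'e--Hopf formula of Banchoff \cite{banchoff} and Glass \cite{glass}. We prove each of these in the form in which it is used.

In Section~\ref{sec:minors} we find the configuration, state the ply bound for it, and deduce Theorem~\ref{thm:main}. Section~\ref{sec:ply} proves that bound. For background on embedded graphs, see \cite{MT}.

\section{Covers and unavoidable minors}\label{sec:minors}

We begin with the well-known fact that covers pass to minors.

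\begin{proposition}\label{prop:minor}
Let $H$ be a connected minor of a connected graph $G$. If $G$ has a $p$-ply $\Sigma$-cover, then $H$ has one too.
\end{proposition}

\begin{proof}
Represent the vertices of $H$ by disjoint trees in $G$, and each edge of $H$ by one edge between the corresponding trees. Each tree lifts to $p$ disjoint copies of itself, and each chosen edge lifts to a perfect matching between the copies of its two trees. Delete the rest of the cover and contract each copy to a vertex. The result embeds in $\Sigma$ and is a $p$-ply cover of $H$.
\end{proof}

Take $m$ disjoint graphs, called \defn{summands}, each isomorphic to $K_5$ or $K_{3,3}$. Their union is an \defn{$(m,0)$-Kuratowski graph}. Choosing a vertex in each summand and identifying the chosen vertices gives an \defn{$(m,1)$-Kuratowski graph}. Choosing distinct vertices $u_j,w_j$ in the $j$th summand, identifying all the $u_j$ to a vertex $u$ and all the $w_j$ to a vertex $w$, and deleting any edges between $u$ and $w$ gives an \defn{$(m,2)$-Kuratowski graph}.

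\begin{theorem}[Robertson and Seymour \cite{RS}]\label{thm:RS}
For each $m\ge1$, every graph of sufficiently large Euler genus has as a minor either $K_{3,m}$ or an $(m,i)$-Kuratowski graph for some $i\in\{0,1,2\}$.
\end{theorem}

A \defn{$k$-garland} is a connected graph $H$ with an induced path $P$ of length at least one, such that $H-V(P)$ has exactly $k$ components and each component $J$ satisfies one of the following:
\begin{itemize}
\item[(a)] $J$ is a tree or a cycle, and $V(J)\cup V(P)$ induces a non-planar graph;
\item[(b)] $V(J)\cup\{x\}$ induces $K_5$ or $K_{3,3}$ for some vertex $x$ of $P$.
\end{itemize}
Different components may be of different kinds, and may attach anywhere along $P$.

\begin{lemma}\label{lem:garland}
For each $k\ge2$ there is a positive integer $r(k)$ such that every connected graph $G$ of Euler genus at least $r(k)$ has $K_{3,k}$ or a $k$-garland as a minor.
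\end{lemma}

\begin{proof}
By Theorem~\ref{thm:RS}, we may assume that $G$ has a $(k^2,i)$-Kuratowski minor.

Whenever $m>k$ and $i\in\{1,2\}$, an $(m,i)$-Kuratowski graph contains a $k$-garland, made of $k$ summands and a path $P$ in one further summand. For $i=1$, let $P$ be an edge at the common vertex; then (b) holds. For $i=2$, let $P$ be a shortest path from $u$ to $w$ in that further summand. Removing $u$ and $w$ from a summand leaves a triangle, a 4-cycle or $K_{1,3}$, and $P$ stands in for the deleted edge $uw$ if there was one. So (a) holds.

Now let $i=0$. As $G$ is connected, we can enlarge the branch sets of the minor until they partition $V(G)$. Hence $G$ has a minor consisting of the $k^2$ summands and $k^2-1$ further edges that link them in the pattern of a tree $T$. If $T$ has $m>k$ leaves, then contracting every edge outside the leaf summands gives an $(m,1)$-Kuratowski graph, and we are done. Otherwise $T$ is a union of at most $k$ paths, so it contains a path on $k$ vertices. Keep just the summands and links of this path, and let $P$ be a shortest path from the first summand to the last. Then $P$ meets each summand in a single vertex, in an edge, or (for $K_{3,3}$ only) in a path of length two. The first case gives (b). In the other two, the rest of the summand is a cycle or a path respectively, which gives (a).
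\end{proof}

The remaining ingredient is the following bound, proved in the next section.

\begin{lemma}\label{lem:ply}
Let $k\ge7$, and let $H$ be $K_{3,k}$ or a $k$-garland. If $H$ has a $p$-ply $\Sigma$-cover, then $p(k-6)\le-4\chi(\Sigma)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take the function $r$ of Lemma~\ref{lem:garland} to be strictly increasing. Set $c=r(7)$. For $g\ge c$ let $k(g)$ be the largest $k$ with $r(k)\le g$, and for $g<c$ let $k(g)=7$. If $\Sigma$ has Euler genus $\gamma$, define
\[
p_\Sigma(g)=\left\lfloor\frac{4\gamma}{k(g)-6}\right\rfloor .
\]
Since $k(g)$ increases to infinity, $p_\Sigma(g)$ decreases to zero. Suppose that a connected graph of Euler genus $g\ge c$ has a $p$-ply $\Sigma$-cover. By Lemma~\ref{lem:garland} and Proposition~\ref{prop:minor}, so does $K_{3,k(g)}$ or some $k(g)$-garland. As $-\chi(\Sigma)<\gamma$, Lemma~\ref{lem:ply} gives $p\le p_\Sigma(g)$.
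\end{proof}

\section{Bounding ply for the unavoidable minors}\label{sec:ply}

We first recall Euler's formula. Let a non-empty multigraph with $v$ vertices, $e$ edges and no isolated vertices be embedded in $\Sigma$. Thicken its vertices to discs and its edges to bands. The boundary circles of the thickened graph trace out the \defn{facial walks}. If there are $f$ of them, then
\begin{equation}\label{eq:euler}
\chi(\Sigma)\le v-e+f.
\end{equation}
Indeed, the thickened graph has Euler characteristic $v-e$, and its complement has at most $f$ components, each of Euler characteristic at most $1$.

This settles Lemma~\ref{lem:ply} for $K_{3,k}$. A $p$-ply cover of $K_{3,k}$ is simple and bipartite with minimum degree $3$, so its facial walks have length at least $4$ and $f\le e/2$. Therefore $\chi(\Sigma)\le p(k+3)-3pk/2=-p(k-6)/2$, which is stronger than required.

For the rest of the section, let $H$ be a $k$-garland with path $P=x_1\dots x_n$, let $J_1,\dots,J_k$ be the components of $H-V(P)$, and let $\widehat H$ be a $p$-ply cover of $H$ embedded in $\Sigma$, with covering map $\varphi$. Capping every boundary circle of the thickened $\widehat H$ with a disc gives one surface for each component of $\widehat H$. By \eqref{eq:euler} their Euler characteristics sum to at least $\chi(\Sigma)$, while the components are covers of $H$ whose plies sum to $p$. It is therefore enough to prove Lemma~\ref{lem:ply} for each component in its own surface. So we assume that $\widehat H$ is connected and that $\Sigma$ consists of the vertex discs, the edge bands, and one \defn{face}, a disc, for each facial walk.

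The lift of $P$ consists of $p$ disjoint copies of $P$, which we call \defn{rails}. The components of the lifts of $J_1,\dots,J_k$ are the \defn{pieces}. Every other edge of $\widehat H$ joins a piece to a rail, and is called a \defn{leg}. For a piece $L$, let $L^+$ be obtained from the disjoint union of $L$ and $P$ by adding the edge $y\varphi(z)$ for each leg $yz$ with $y\in V(L)$. The next lemma is our only use of conditions (a) and (b).

\begin{lemma}\label{lem:nonplanar}
For every piece $L$, the graph $L^+$ is non-planar.
\end{lemma}

\begin{proof}
The piece $L$ is a connected cover of some $J=J_i$. Suppose that (a) holds. If $J$ is a tree, then $L^+$ is isomorphic to the non-planar graph $H[V(J)\cup V(P)]$. If $J$ is a cycle, then so is $L$. Keeping the edges to $P$ at just $|V(J)|$ consecutive vertices of $L$ then leaves a subdivision of $H[V(J)\cup V(P)]$.

Suppose that (b) holds. If $J=K_4$, then $L$ is cubic and all its vertices are adjacent to $x$ in $L^+$. Outerplanar graphs have a vertex of degree at most $2$, so $L^+$ is non-planar. If $J=K_{2,3}$, then $L$ arises from a loopless cubic multigraph by subdividing each edge once, and the subdividing vertices are adjacent to $x$. This multigraph has two vertices joined by three internally disjoint paths, as one sees by taking a longest path together with the two other edges at one of its ends. In $L$ each of the three paths has an internal vertex adjacent to $x$, so $L^+$ contains a subdivision of $K_{3,3}$.
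\end{proof}

For a piece $L$, let $S_L\subseteq\Sigma$ be the union of the vertex discs and edge bands of $L$ with the faces whose facial walks lie in $L$. The sets $S_L$ are disjoint connected surfaces with non-empty boundary, and the legs at $L$ are attached along the boundary of $S_L$. Call $L$ \defn{flat} if $S_L$ is a disc. Thus $\chi(S_L)=1$ if $L$ is flat, and $\chi(S_L)\le0$ otherwise. Let $d$ be the number of flat pieces. We now carry out the two counts.

\begin{lemma}\label{lem:first}
We have $\chi(\Sigma)\le p+d-pk/2$.
\end{lemma}

\begin{proof}
Let $\ell$ be the number of legs, and give a leg colour $i$ if its piece covers $J_i$. Each thickened rail is a disc, whose boundary is divided by the legs into arcs that we call \defn{gaps}. There are $\ell$ gaps in all, and each lies on exactly one face. A gap is \defn{mixed} if the legs at its two ends have different colours. All $k$ colours occur around each rail, so there are at least $pk$ mixed gaps. Give weight $1/2$ to each mixed gap and weight $1$ to every other gap. The total weight is at most $\ell-pk/2$.

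Consider a face that belongs to no $S_L$. Its facial walk visits a rail, so its boundary contains a gap. The colours of successive legs on this walk change precisely at the mixed gaps, and a cyclic sequence cannot change exactly once. Hence the gaps on this face have total weight at least $1$, and so there are at most $\ell-pk/2$ such faces. Summing the contributions to Euler's formula of the rails, the sets $S_L$, the legs and these faces, we obtain
\[
\chi(\Sigma)\le p+\sum_L\chi(S_L)-\ell+\Bigl(\ell-\frac{pk}{2}\Bigr)\le p+d-\frac{pk}{2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:second}
We have $\chi(\Sigma)\le 2p-d$.
\end{lemma}

\begin{proof}
Assign \defn{height} $j$ to every vertex in $\varphi^{-1}(x_j)$. Let $L$ be a flat piece. List its legs in their cyclic order around the disc $S_L$, and let $h_1,\dots,h_m$ be the heights of their ends on the rails, starting so that $h_1$ is smallest.

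This sequence cannot consist of a weakly increasing run followed by a weakly decreasing run. If it did, we could complete $S_L$ to a sphere with a second disc, draw $P$ vertically in that disc, and attach the first run of legs to $P$ from the left and the second from the right. This would embed $L^+$ in the sphere, contrary to Lemma~\ref{lem:nonplanar}. Hence there are indices $a<b<b'$ with $h_b<h_a$ and $h_b<h_{b'}$. Shrink $S_L$ to a single vertex, and give it height $h_b+\frac12$. The legs numbered $1,a,b,b'$ leave this vertex downwards, upwards, downwards and upwards, in this cyclic order.

Do this for every flat piece, and delete the other pieces together with their legs. We get a multigraph in $\Sigma$ with no isolated vertices, in which adjacent vertices have different heights. Say it has $v$ vertices, $e$ edges and $f$ facial walks. It has $2e$ \defn{corners}, that is, angles between consecutive edges at a vertex, and each belongs to exactly one facial walk. Call a corner \defn{sloping} if one of its edges goes up and the other goes down.

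Each of the $d$ new vertices has at least four sloping corners. Each of the $v-2p-d$ internal vertices of the rails has at least two, since it has both a higher and a lower neighbour. Every facial walk has at least two corners that are not sloping, one at a highest vertex and one at a lowest vertex. Therefore
\[
2e\ge 4d+2(v-2p-d)+2f,
\]
and \eqref{eq:euler} gives $\chi(\Sigma)\le v-e+f\le 2p-d$.
\end{proof}

Adding Lemmas~\ref{lem:first} and~\ref{lem:second} gives $2\chi(\Sigma)\le 3p-pk/2$, that is, $p(k-6)\le-4\chi(\Sigma)$. This proves Lemma~\ref{lem:ply}, and with it Theorem~\ref{thm:main}.

\end{document}
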